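\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ml}{Martin-L\"{o}f }

\title{Restricted halting probabilities and late computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias and Lewis-Pye showed that the probability $\Omega_U(X)$ that a universal prefix-free machine outputs an element of a nonempty $\Pi^0_1$ set $X$ is a \ml random left-c.e.\ real. We extend this theorem to every nonempty Boolean combination of c.e.\ sets, and determine its exact range in two directions. Given an oracle $A$ and a computable $f\geq 1$, consider the nonempty sets which $A$ can approximate with at most $f(x)$ changes at each $x$. They all have random probability if and only if $f$ is bounded and $A$ is low for $\Omega$. They all have random left-c.e.\ probability if and only if $f$ is bounded and $A$ is $K$-trivial.

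The positive results come from a new limit theorem: for a Boolean combination $X$ of c.e.\ sets, the probability that the output is in $X$, given that the machine halts after more than $s$ steps, converges as $s\to\infty$. This also gives an exact criterion for $\Omega_U(X)$ to be random for all optimal machines $U$, where the original theorem is known to fail.
\end{abstract}

\section{Introduction}
Suppose that a prefix-free machine $M$ reads its input from a sequence of fair coin tosses. The probability that it halts with an output in a set $X\subseteq\Nat$ is
\[
\Omega_M(X)=\sum_{M(\sigma)\downarrow\in X}2^{-|\sigma|},
\]
and $\Omega_M=\Omega_M(\Nat)$ is its halting probability. A machine $U$ is \emph{universal} if for each prefix-free $M$ there is a string $\rho$, computable from an index of $M$, with $U(\rho\tau)\simeq M(\tau)$ for all $\tau$. It is \emph{optimal} if it minimises description length up to an additive constant. Universal machines are optimal, and Chaitin \cite{Chaitin} proved that $\Omega_U$ is \ml random for optimal $U$. From now on `random' means \ml random.

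Whether $\Omega_U(X)$ is random depends on $X$. For universal $U$ and nonempty c.e.\ $X$ it is, but Becher, Figueira, Grigorieff and Miller \cite{BFGM} found $\Delta^0_2$ sets for which it is rational. Barmpalias and Lewis-Pye \cite{BLP} settled the first case in between, answering Question 8.10 of \cite{MN}:
\begin{equation}\label{eq:blp}
\parbox{12cm}{If $U$ is universal and $X$ is a nonempty $\Pi^0_1$ set, then $\Omega_U(X)$ is a random left-c.e.\ real.}
\end{equation}
Universality cannot be weakened to optimality here, by Figueira, Stephan and Wu \cite{FSW}. This leaves three ways in which one might try to strengthen \eqref{eq:blp}.

\begin{prob}\label{prob}
How many changes may be allowed in the approximation to $X$? Which oracles may be used in this approximation? For which $X$ is optimality of $U$ enough?
\end{prob}

We give exact answers to the first two questions, and to the third for all Boolean combinations of c.e.\ sets. Oracles are used only in the description of $X$. The machines never have access to them.

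\subsection{The range of the randomness theorem}
Fix a random left-c.e.\ real $\Omega$ and a computable increasing sequence of rationals $(\omega_s)$ converging to it. An oracle $A$ is \emph{low for $\Omega$} if $\Omega$ is $A$-random. It is \emph{$K$-trivial} if $K(A\upharpoonright n)\leq K(n)+O(1)$, where $K$ is prefix-free complexity.

\begin{defi}[Approximations]
An $A$-approximation to $X$ is a uniformly $A$-computable sequence of sets $(X_s)$ that converges pointwise to $X$. We say that $X$ is $f$-approximable in $A$ if it has an $A$-approximation such that for each $x$ there are at most $f(x)$ stages $s$ with $X_{s+1}(x)\neq X_s(x)$. We omit $A$ when $A=\emptyset$.
\end{defi}

The $\Sigma^0_1(A)$ and $\Pi^0_1(A)$ sets are $1$-approximable in $A$. The sets that are $f$-approximable in $A$ for some bounded $f$ are the Boolean combinations of $A$-c.e.\ sets. For $A=\emptyset$ they make up the finite levels of the Ershov hierarchy.

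\begin{thm}\label{thm:main}
Let $U$ be a universal prefix-free machine, $A$ an oracle and $f\geq 1$ a computable function. Let $\mathcal{C}$ be the class of nonempty sets that are $f$-approximable in $A$.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item $\Omega_U(X)$ is random for all $X\in\mathcal{C}$ if and only if $f$ is bounded and $A$ is low for $\Omega$.
\item $\Omega_U(X)$ is a random left-c.e.\ real for all $X\in\mathcal{C}$ if and only if $f$ is bounded and $A$ is $K$-trivial.
\end{enumerate}
\end{thm}

Statement \eqref{eq:blp} is contained in the case $f=1$, $A=\emptyset$. For an example that it does not cover, code sentences by numbers. The probability that $U$ outputs a sentence of arithmetic which is provable in ZFC but not in Peano arithmetic is then a random left-c.e.\ real.

Under the conditions of (a), the numbers $\Omega_U(X)$ are in fact $A$-random. When either condition is violated, randomness is lost completely. Recall that a real $\gamma$ has \emph{effective dimension} $0$ if $\liminf_n K(\gamma\upharpoonright n)/n=0$.

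\begin{thm}\label{thm:fail}
Let $U$ be an optimal prefix-free machine.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item If $f$ is computable and unbounded, then every sufficiently small positive right-c.e.\ real, and so every sufficiently small positive rational, equals $\Omega_U(X)$ for some $f$-approximable set $X$.
\item If $A$ is not low for $\Omega$, then there is a nonempty $\Pi^0_1(A)$ set $X$ such that $\Omega_U(X)$ has effective dimension $0$.
\end{enumerate}
\end{thm}

In particular, $A$ is low for $\Omega$ exactly when every nonempty $\Pi^0_1(A)$ set has random probability under a universal machine.

\subsection{A limit theorem for late computations}
Let $\Omega_M(Y)[s]$ be the weight $\sum 2^{-|\sigma|}$ of the programs $\sigma$ that halt by stage $s$ with output in $Y$. The suffix $[s]$ applies to the machine only: the set $Y$ is \emph{not} replaced by an approximation. Thus $\Omega_M(X)-\Omega_M(X)[s]$ is the probability of halting after stage $s$ with an output that really is in $X$.

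\begin{defi}[Cost]
The $M$-cost of an approximation $(X_s)$ is $\sum_s\Omega_M(X_s\sd X_{s+1})[s]$.
\end{defi}

Each change is charged the weight which its argument has at the time. An approximation with at most $n$ changes at each argument has $M$-cost at most $n$, for every $M$.

\begin{thm}\label{thm:limit}
Let $A$ be low for $\Omega$ and let $M$ be any prefix-free machine. If $X$ has an $A$-approximation of finite $M$-cost, then the limit
\[
\lambda_M(X)=\lim_s\frac{\Omega_M(X)-\Omega_M(X)[s]}{\Omega-\omega_s}
\]
exists and is finite. Moreover:
\begin{enumerate}[\hspace{0.5cm}(a)]
\item if $\lambda_M(X)>0$ then $\Omega_M(X)$ is $A$-random and $A$-left-c.e.;
\item if $\lambda_M(X)=0$ then $\Omega_M(X)$ is not $A$-random;
\item if $M$ is universal and $X\neq\emptyset$ then $\lambda_M(X)>0$.
\end{enumerate}
\end{thm}

For optimal $U$, dividing by the case $X=\Nat$ shows that the conditional probability of an output in $X$, given that $U$ halts after stage $s$, converges. The sequence $\Omega_M(X)[s]$ need not be computable, even for c.e.\ $X$, so the limit theorem of \cite{BLP} does not apply to it. What we prove is that
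\begin{equation}\label{eq:error}
\Omega_M(X_s\sd X)[s]=o(\Omega-\omega_s).
\end{equation}
In words, the weight that is misclassified at stage $s$ is negligible beside the part of $\Omega$ that is still missing. Finite cost is exactly the right hypothesis for this estimate; see Proposition \ref{prop:cost}.

The same method removes the assumption of universality.

\begin{thm}\label{thm:opt}
If $X$ is a Boolean combination of c.e.\ sets, then the limit
\[
\delta(X)=\lim_n\ \frac{\sum_{x\in X,\ x>n}2^{-K(x)}}{\sum_{x>n}2^{-K(x)}}
\]
exists. If $\delta(X)>0$ then $\Omega_U(X)$ is a random left-c.e.\ real for every optimal $U$. If $\delta(X)=0$ then $\Omega_V(X)$ is not random, where $V$ is an optimal machine that does not depend on $X$.
\end{thm}

For example, $\delta(X)>0$ if $X$ has an infinite c.e.\ subset. Indeed, $X$ then contains a computable increasing sequence $(x_i)$, and we have $x_i\geq i$ and $K(x_i)\leq K(i)+O(1)$. The counterexample of \cite{FSW} must have $\delta(X)=0$.

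\subsection{Background}
Our general references are \cite{DH,Nies}. We assume that by each stage only finitely many programs have halted, that we can compute their list, and that the output of a program is smaller than the stage at which it halts.

\subsubsection{The derivative with respect to $\Omega$}
A sequence $(\gamma_s)$ has \emph{finite variation} if $\sum_s|\gamma_{s+1}-\gamma_s|<\infty$. The limits of computable rational sequences of finite variation are the differences of left-c.e.\ reals, known as the d.c.e.\ reals. The following is the limit theorem of \cite{BLP}, in the form given to it by Miller \cite{Miller}.

\begin{fact}\label{fact:der}
Let $A$ be low for $\Omega$, and let $(\gamma_s)$ be an $A$-computable sequence of rationals with finite variation and limit $\gamma$. Then $\partial\gamma=\lim_s(\gamma-\gamma_s)/(\Omega-\omega_s)$ exists, is finite, and does not depend on the choice of $(\gamma_s)$. If $\partial\gamma=0$ then $\gamma$ is not $A$-random. If $\partial\gamma>0$ then $\gamma$ is $A$-random and $A$-left-c.e., and if $\partial\gamma<0$ then $\gamma$ is $A$-random and $A$-right-c.e.
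\end{fact}

The published statement has $A=\emptyset$ and an arbitrary random left-c.e.\ real $\Omega$. We use its relativisation, which applies because $\Omega$ is $A$-random and $A$-left-c.e.

\subsubsection{Machines, tests and lowness}
By the Kraft--Chaitin theorem, if $U$ is optimal and $p\colon\Nat\to\mathbb{Q}^{\geq0}$ is computable and summable, then there is $\eta>0$ with $\Omega_U(\{x\})\geq\eta\, p(x)$ for all $x$. An $A$-random real belongs to only finitely many members of any \emph{$A$-Solovay test}, which is a uniformly $\Sigma^0_1(A)$ sequence of sets with summable measures. We need the following results on lowness.

\begin{fact}\label{fact:low}
\begin{enumerate}[\hspace{0.5cm}(a)]
\item If one random left-c.e.\ real is $A$-random, then all of them are; see \cite{DHMN}.
\item $A$ is $K$-trivial if and only if it is $\Delta^0_2$ and low for $\Omega$; see \cite{HNS} and \cite[Chapter 5]{Nies}.
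\item If $A$ is $K$-trivial then every $A$-left-c.e.\ real is d.c.e.; see \cite{DHMN} and \cite[Theorem 15.9.2]{DH}.
\end{enumerate}
\end{fact}

\subsubsection{Earlier work}
The proof of \eqref{eq:blp} in \cite{BLP} uses a decanter argument to exclude a random right-c.e.\ value, and then splits off one element of $X$. We keep the second step. The first is replaced by Lemma \ref{lem:transit}, whose proof borrows the idea of sorting weight into levels. The limit theorem of \cite{BLP} has since been extended to d.c.e.\ reals \cite{Miller} and to translation functions on arbitrary reals \cite{Titov}, and a further conjectured extension was refuted in \cite{ST}. These papers do not concern restricted outputs. Our notion of cost is in the spirit of the cost functions of \cite[Chapter 5]{Nies}.

Theorem \ref{thm:fail}(a) refines the construction in \cite{BFGM} of sets with a prescribed small probability, by controlling the number of changes. The closest predecessor of our results on oracles is due to Li, Zhang, Zhang and Zhao \cite{LZZZ}, following H\"olzl, Merkle, Miller, Stephan and Yu \cite{HMMSY}. They show that the sum of $2^{-K(\sigma)}$, over the strings $\sigma$ on or to the left of $A$, is $A$-random exactly when $A$ is low for $\Omega$. Their equivalence is about randomness relative to $A$, while Theorem \ref{thm:fail}(b) destroys unrelativised randomness.

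We do not classify the individual sets $X$ for which $\Omega_U(X)$ is random; by \cite{BFGM} these also include the $\Sigma^0_n$-complete sets for $n\geq2$. Nor do we determine the oracles $A$ for which all nonempty $\Sigma^0_1(A)$ sets have random probability.

\section{Overview}
The theorems rest on two lemmas, proved in Sections \ref{sec:transit} and \ref{sec:hold}. We state them here and deduce everything else.

A \emph{parcel} $i$ has a positive rational weight $w_i$, an arrival stage $a_i$ and a departure stage $b_i>a_i$. It is \emph{in transit} at the stages $s$ with $a_i\leq s<b_i$.

\begin{lem}\label{lem:transit}
Let $A$ be low for $\Omega$. Consider a family of parcels such that
\begin{enumerate}[\hspace{0.5cm}(i)]
\item the total weight is finite;
\item only finitely many parcels arrive by any given stage;
\item given $b$, the oracle $A$ computes the list of parcels that depart at stage $b$, with their weights and arrival stages.
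\end{enumerate}
If $R_s$ is the total weight in transit at stage $s$, then $R_s=o(\Omega-\omega_s)$.
\end{lem}

The lemma does not require that we know of a parcel when it arrives, or that we can bound the time it spends in transit.

\begin{lem}\label{lem:hold}
Let $U$ be optimal and suppose that $A$ is not low for $\Omega$. There are a nonempty $\Pi^0_1(A)$ set $X$ and a constant $k$ such that, for infinitely many $n$, the number $\Omega_U(X)$ is within $5\cdot2^{-n^2}$ of an integer multiple of $2^{-n-k}$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:limit}}
Let $(X_s)$ be an $A$-approximation to $X$ of finite $M$-cost. Suppose that a program $\sigma$ halts at stage $a$ with output $x$. For each $b>a$ with $X_b(x)\neq X_{b-1}(x)$, create a parcel of weight $2^{-|\sigma|}$ that arrives at $a$ and departs at $b$.

The total weight of the parcels is the cost of $(X_s)$, which gives (i). Condition (ii) holds because finitely many programs halt by each stage and each $X_s(x)$ converges. Condition (iii) is clear. If $\sigma$ halts by stage $s$ with output in $X_s\sd X$, then one of its parcels is in transit at $s$. So Lemma \ref{lem:transit} gives \eqref{eq:error}.

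Let $\gamma_s=\Omega_M(X_s)[s]$. This sequence is $A$-computable, and it has finite variation because
\[
|\gamma_{s+1}-\gamma_s|\leq\Omega_M(X_s\sd X_{s+1})[s]+\big(\Omega_M[s+1]-\Omega_M[s]\big).
\]
By \eqref{eq:error} we have $\gamma_s-\Omega_M(X)[s]=o(\Omega-\omega_s)$. Hence $\gamma_s\to\Omega_M(X)$, and by Fact \ref{fact:der} the limit $\lambda_M(X)$ exists and equals $\partial\,\Omega_M(X)$. Clauses (a) and (b) follow from the same fact.

For (c), pick $x\in X$. Comparing numerators gives $\lambda_M(X)\geq\lambda_M(\{x\})$. Since $M$ is universal, $\Omega_M(\{x\})$ is random, as a special case of \eqref{eq:blp}. So $\lambda_M(\{x\})>0$, by clause (b) for the empty oracle. \qed

The estimate \eqref{eq:error} has a converse, even with $O$ in place of $o$.

\begin{prop}\label{prop:cost}
Let $A$ be low for $\Omega$. For any set $X$ and prefix-free machine $M$, the following are equivalent:
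\begin{enumerate}[\hspace{0.5cm}(a)]
\item $X$ has an $A$-approximation of finite $M$-cost;
\item $X$ has an $A$-approximation with $\Omega_M(X_s\sd X)[s]=o(\Omega-\omega_s)$;
\item $X$ has an $A$-approximation with $\Omega_M(X_s\sd X)[s]=O(\Omega-\omega_s)$.
\end{enumerate}
\end{prop}
\begin{proof}
Only the implication from (c) to (a) remains, and we use the speed-up argument familiar from Solovay reducibility. Let $c$ be an integer with $\Omega_M(X_s\sd X)[s]\leq c(\Omega-\omega_s)$ for all $s$. Put $s_0=0$, and let $s_{i+1}$ be the least $t>s_i$ with
\[
\Omega_M(X_{s_i}\sd X_t)[s_i]\leq 2c(\omega_t-\omega_{s_i}).
\]
Every sufficiently large $t$ satisfies this inequality. The approximation that equals $X_{s_i}$ at the stages in $[s_i,s_{i+1})$ has cost at most $2c(\Omega-\omega_0)+\Omega_M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}
We define $V$ by Kraft--Chaitin requests. When the first description of $x$ appears, of length $l$ say, request a program of length $l$ for $x$. When the shortest known length drops from $l$ to $l'$, request programs of lengths $l'+1,\dots,l$ for $x$. Then $\Omega_V(\{x\})=2^{-K(x)}$, and $x$ has only finitely many $V$-programs. One of these has length at most $K(x)+1$, so $V$ is optimal.

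Regard each halting program $\sigma$ of $V$ as a parcel of weight $2^{-|\sigma|}$, which arrives at stage $V(\sigma)$ and departs when $\sigma$ halts. Lemma \ref{lem:transit} applies with $A=\emptyset$. It says that the programs which halt after stage $s$ with an output $\leq s$ have weight $o(\Omega-\omega_s)$. All programs with an output $>s$ halt after stage $s$. So Theorem \ref{thm:limit} gives
\begin{equation}\label{eq:tail}
\lambda_V(X)=\lim_s\frac{\sum_{x\in X,\ x>s}2^{-K(x)}}{\Omega-\omega_s}.
\end{equation}
This also holds for $\Nat$ in place of $X$, and $\lambda_V(\Nat)>0$ because $\Omega_V$ is random. Therefore $\delta(X)$ exists and equals $\lambda_V(X)/\lambda_V(\Nat)$.

If $\delta(X)=0$ then $\Omega_V(X)$ is not random, by Theorem \ref{thm:limit}(b). Suppose that $\delta(X)>0$ and that $U$ is optimal. For some $\eta>0$ and all $s$,
\[
\Omega_U(X)-\Omega_U(X)[s]\geq\sum_{x\in X,\ x>s}\Omega_U(\{x\})\geq\eta\sum_{x\in X,\ x>s}2^{-K(x)}.
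\]
By \eqref{eq:tail} we get $\lambda_U(X)>0$, and Theorem \ref{thm:limit}(a) applies. \qed

\subsection{Proof of Theorem \ref{thm:fail}}
For (b), take $X$ as in Lemma \ref{lem:hold}. For infinitely many $n$, the first $n^2$ bits of $\Omega_U(X)$ have a description of length $O(n)$. So $\Omega_U(X)$ has effective dimension $0$.

For (a), write $m(Y)=\Omega_U(Y)$ and $m_s(Y)=\Omega_U(Y)[s]$, omitting braces for singletons. Choose a computable sequence $x_0<x_1<\cdots$ with $f(x_i)\geq2^{i+1}$, and cut it into consecutive blocks $B_n$ of size $2\cdot4^n$. By optimality there is $c\in\Nat$ with $m(x)\geq2^{-c-n}/|B_n|$ for all $n$ and $x\in B_n$.

Call $x\in B_n$ \emph{light} if $m(x)\leq4^{-n}$. At most $4^n$ elements of $B_n$ are not light, so the light ones have total weight at least $2^{-c-n-1}$. Put $n_0=c+2$ and discard the blocks before $B_{n_0}$. For $n\geq n_0$, the light elements of $B_{n+1}$ have total weight at least $4^{-n}$.

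Let $\gamma\in(0,2^{-c-n_0-1})$ be the limit of a computable nonincreasing sequence of rationals $(q_s)$. Define $X_s$ by going through the elements of the remaining blocks in increasing order, and accepting $x\in B_n$ if
\[
m_s(x)\leq4^{-n}\quad\text{and}\quad m_s(X_s\cap[0,x))+m_s(x)\leq q_s.
\]
The weights can only increase with $s$, and $q_s$ can only decrease. So the least element of $X_s\sd X_{s+1}$, if there is one, belongs to $X_s$. It follows that the restriction of $X_s$ to $\{x_0,\dots,x_i\}$ is lexicographically nonincreasing in $s$, and changes fewer than $2^{i+1}$ times. Thus $X=\lim_sX_s$ exists and is $f$-approximable. Passing to the limit on each initial segment gives $m(X)\leq\gamma$.

Suppose that $m(X)<\gamma$. A light element $x$ of a remaining block which is not in $X$ fails the second condition at all large stages, so
\begin{equation}\label{eq:reject}
m(X\cap[0,x))+m(x)\geq\gamma.
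\end{equation}
In particular $m(x)\geq\gamma-m(X)$, so there are only finitely many such $x$. There is at least one, since the light elements of $B_{n_0}$ weigh more than $\gamma$. Let $x\in B_n$ be the largest. Then $X$ contains all light elements of $B_{n+1}$, and they weigh at least $4^{-n}\geq m(x)$. Now \eqref{eq:reject} gives $m(X)\geq\gamma$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}}
If $f$ is bounded, every member of $\mathcal{C}$ has an $A$-approximation of finite $U$-cost. So Theorem \ref{thm:limit} gives one direction of (a), and Theorem \ref{thm:fail} gives the other.

For (b), suppose that $f$ is bounded and $A$ is $K$-trivial, and let $X\in\mathcal{C}$. Then $A$ is low for $\Omega$, so $\gamma=\Omega_U(X)$ is $A$-random and $A$-left-c.e. By Fact \ref{fact:low}(c) it is d.c.e. By Fact \ref{fact:der} for the empty oracle, it is left-c.e.\ or right-c.e. In the latter case it would be $A$-computable, which is impossible.

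Conversely, suppose that $\Omega_U(X)$ is a random left-c.e.\ real for all $X\in\mathcal{C}$. By (a), $f$ is bounded and $A$ is low for $\Omega$. By Fact \ref{fact:low}(b) it remains to show that $A$ is $\Delta^0_2$, and we argue as in \cite{LZZZ}.

We may assume that $A$ is not computable, so that $\alpha=0.A$ is irrational. Let $(r_x)$ be an effective list of the rationals, and put $F(y)=\Omega_U(\{x\mid r_x<y\})$. This function is strictly increasing, and $F(r)$ is left-c.e.\ uniformly in the rational $r$. The set $\{x\mid r_x<\alpha\}$ is in $\mathcal{C}$, so $F(\alpha)$ is also left-c.e. Hence $\emptyset'$ can decide whether $r<\alpha$, by comparing the distinct numbers $F(r)$ and $F(\alpha)$. \qed

\section{Proof of Lemma \ref{lem:transit}}\label{sec:transit}
Let $O_s$ be the weight of the parcels that have departed by stage $s$, and let $O=\lim_sO_s$. By Fact \ref{fact:der} the number $d=\partial O\geq0$ exists. Fix an integer $C\geq2$. It suffices to prove that
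\begin{equation}\label{eq:goal}
\limsup_s\frac{R_s}{\Omega-\omega_s}\leq\frac{1+d}{C}.
\end{equation}

\subsection{Proof idea}
When a parcel departs, we use its weight to lengthen an interval that is trying to cover $\Omega$. If the weight in transit at stage $s$ is comparable to $\Omega-\omega_s$, it is enough to pay for such a cover. To build a Solovay test we must avoid spending everything on an interval that has succeeded already. So we let a parcel contribute only to an interval that was created after its arrival. By (ii), each interval then receives finitely many contributions, and later parcels have to start new intervals.

\subsection{Construction}
We maintain a stack of intervals, which is initially empty. Each interval $J$ has a birth stage $t(J)$, left endpoint $\omega_{t(J)}$, and a length that may increase while $J$ is on the stack. At stage $b$ we carry out two steps.
\begin{enumerate}[\hspace{0.5cm}(1)]
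\item If some interval on the stack has right endpoint less than $\omega_b$, remove the lowest such interval together with all those above it.
\item Consider in turn each parcel $i$ with $b_i=b$. Find the lowest interval $J$ on the stack with $t(J)>a_i$, and increase its length by $Cw_i$. If there is none, put a new interval of length $Cw_i$ and birth stage $b$ on top of the stack.
\end{enumerate}
By (iii) the construction is $A$-computable. Let $\ell(J)$ be the final length of $J$, and put
\[
J^*=\big(\omega_{t(J)},\ \omega_{t(J)}+C\ell(J)\big).
\]
These sets are uniformly $\Sigma^0_1(A)$, and their measures add up to $C^2O$. So they form an $A$-Solovay test, and $\Omega\in J^*$ for only finitely many $J$.

\subsection{Verification}
Call $J$ \emph{permanent} if it is never removed. In that case $\ell(J)\geq\Omega-\omega_{t(J)}$, so $\Omega\in J^*$. Hence the number $k$ of permanent intervals is finite. An interval that lies below a permanent one is permanent, so the permanent intervals eventually occupy the first $k$ positions of the stack. Using (ii), choose a stage $s_0$ by which
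\begin{itemize}
\item every permanent interval has been born;
\item every parcel that arrived before the birth of a permanent interval has departed;
\item every non-permanent $J$ with $\Omega\in J^*$ has been removed.
\end{itemize}

Call an interval \emph{leading} if it is in position $k+1$ at the end of some stage $\geq s_0$. A leading interval $J$ is eventually removed, and $\Omega\notin J^*$. Since the intervals below it are permanent, it is removed at a stage $b$ at which its own right endpoint is less than $\omega_b$. The next leading interval is born at stage $b$ or later. Thus the leading intervals, with their final lengths, are pairwise disjoint and lie to the left of $\Omega$.

Fix $s\geq s_0$. If there is a leading interval $J$ on the stack at the end of stage $s$, let $e$ be the stage at which it is removed. Otherwise let $e=s+1$. We divide the parcels in transit at stage $s$ into two groups.

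\emph{Parcels with $b_i\geq e$.} Since $b_i>s_0$, such a parcel does not contribute to a permanent interval. When it is considered, position $k+1$ is either empty or occupied by an interval born at a stage $\geq e>a_i$. In both cases it contributes to a leading interval born at a stage $\geq e$. These intervals are disjoint subsets of $[\omega_s,\Omega]$. So the parcels in this group weigh at most $(\Omega-\omega_s)/C$.

\emph{Parcels with $s<b_i<e$.} These weigh at most $O_{e-1}-O_s$, which is $0$ if $e=s+1$. Otherwise $J$ exists and survives stage $e-1$. Put $u=\omega_s-\omega_{t(J)}\geq0$. Survival gives $\omega_{e-1}-\omega_s\leq\ell(J)-u$, while $\Omega\notin J^*$ gives $\Omega-\omega_s\geq C\ell(J)-u$. Therefore
\[
\omega_{e-1}-\omega_s\leq(\Omega-\omega_s)/C.
\]
Given $\varepsilon>0$, for all large $s$ the definition of $d$ now yields
\begin{align*}
O_{e-1}-O_s&\leq(d+\varepsilon)(\Omega-\omega_s)-(d-\varepsilon)(\Omega-\omega_{e-1})\\
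&\leq d(\omega_{e-1}-\omega_s)+2\varepsilon(\Omega-\omega_s)\ \leq\ (d/C+2\varepsilon)(\Omega-\omega_s).
\end{align*}
Adding the two bounds and letting $\varepsilon\to0$ proves \eqref{eq:goal}. \qed

\section{Proof of Lemma \ref{lem:hold}}\label{sec:hold}
We start with $X=\Nat$ and remove elements, using the oracle $A$. Since $\Omega_U$ is not $A$-random, we can make guesses that its approximation will stay within a small interval, and infinitely many of them will be right. While a guess looks right, we keep the weight of $X$ very close to a dyadic rational, by removing elements of tiny weight.

The difficulty is that $U$ has no oracle, so it supplies such elements only at a small fixed fraction of the rate at which $\Omega_U$ grows. We deal with this by acting only on a small part of each guessed interval. The pigeonhole principle provides a part that is right infinitely often.

\subsection{The supply of weight}
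Write $m(x)=\Omega_U(\{x\})$ and $m_s(x)=\Omega_U(\{x\})[s]$, and put
\[
\theta_s=\Omega_U[s]-2^{-s},\qquad v_s=\theta_{s+1}-\theta_s.
\]
Then $(\theta_s)$ increases to $\Omega_U$ and $v_s\geq2^{-s-1}$. Cut the positive integers into consecutive blocks $B_t$ of size $2^{t^2+1}$. As $\sum_tv_t<\infty$, optimality gives a rational $\eta\in(0,1]$ such that
\[
m(x)\geq p(x):=\eta v_t/|B_t|\qquad\text{for all $t$ and $x\in B_t$.}
\]
Call $x\in B_t$ \emph{light} if $m(x)\leq2^{-t^2}$. At least half of $B_t$ is light, so
\begin{equation}\label{eq:supply}
\sum\{p(x)\mid x\in B_t\text{ is light}\}\geq\eta v_t/2.
\end{equation}

We work with an approximation to $m$ that anticipates this weight. Let $\mu_s(x)=\max\{m_s(x),p(x)\}$ if $x\in B_t$ for some $t<s$, and let $\mu_s(x)=m_s(x)$ otherwise. Each $\mu_s$ has finite support, $\mu_s(x)$ is nondecreasing in $s$ with limit $m(x)$, and
\begin{equation}\label{eq:growth}
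\sum_x\big(\mu_{s+1}(x)-\mu_s(x)\big)\leq\big(\Omega_U[s+1]-\Omega_U[s]\big)+\eta v_s\leq2v_s.
\end{equation}
Fix an integer $k$ with $2^k>80/\eta$.

\subsection{A tree of guesses}
A \emph{dyadic interval} of order $n(I)=n$ is a set $I=[a2^{-n},(a+1)2^{-n})$ with $a\in\mathbb{Z}$. By Fact \ref{fact:low}(a) there are uniformly $\Sigma^0_1(A)$ sets $G_j\subseteq\mathbb{R}$, of measure at most $2^{-j}$, which all contain $\Omega_U$.

We define an $A$-c.e.\ family $\TT$ of dyadic intervals. Enumerate $G_k$ as a disjoint union of dyadic intervals, and put these in $\TT$. Once an interval $I$ of order $n$ is in $\TT$, enumerate $G_{n^2+1}\cap I$ as a disjoint union of dyadic intervals, and put these in $\TT$ as the children of $I$. From now on $I$ and $J$ range over $\TT$.

Every $I$ has order at least $k$, and $\Omega_U$ belongs to infinitely many $I$. The members of $\TT$ that are properly contained in $I$ are its descendants. The children of $I$ have total length at most $2^{-n(I)^2-1}\leq|I|/2$. Summing over the generations, and using $n(I)^2\geq n(I)+k$, we get
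\begin{equation}\label{eq:desc}
\sum_{J\subsetneq I}|J|\leq2^{-n(I)^2}\leq2^{-k}|I|.
\end{equation}
We also have, for $n<s$,
\begin{equation}\label{eq:pack}
\sum\big\{\,|I|\ \big|\ n(I)\geq n\text{ and $I$ meets }[\theta_n,\theta_s]\,\big\}\leq10(\theta_s-\theta_n).
\end{equation}
To see this, consider the intervals in the sum that are maximal under inclusion. They are disjoint and lie in $[\theta_n-2^{-n},\theta_s+2^{-n}]$. Since $\theta_s-\theta_n\geq2^{-n-1}$, their total length is at most $5(\theta_s-\theta_n)$. By \eqref{eq:desc}, the remaining intervals contribute no more than this.

Divide each $I$ into $2^k$ dyadic intervals of equal length. There is an $r$ such that $\Omega_U$ lies in the $r$th part of $I$ for infinitely many $I$. Fix such an $r$, and call the $r$th part of $I$ its \emph{core} $I^\circ$.

Say that $I$ is \emph{active} at stage $s$ if it has been enumerated by stage $s$, $n(I)<s$ and $\theta_s\in I^\circ$. The stages at which $I$ is active are consecutive, and the intervals active at a given stage form a finite chain. Moreover,
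\begin{equation}\label{eq:nest}
\text{if $J\subsetneq I$ are both active at some stage, then $I$ is active whenever $J$ is.}
\end{equation}
Indeed, $J$ meets $I^\circ$ and $|J|\leq|I^\circ|$ by \eqref{eq:desc}, so $J\subseteq I^\circ$. Also $I$ has smaller order than $J$ and is enumerated before it.

\subsection{Construction}
Initially $X=\Nat$. At any moment during stage $s$, let $\beta$ be the sum of $\mu_s(x)$ over the elements currently in $X$. Call $x\in B_t$ \emph{usable} if $t<s$, $x$ is still in $X$, and $\mu_s(x)\leq2^{-t^2}$.

At stage $s$, let $I_1\supsetneq\dots\supsetneq I_j$ be the active intervals. For $i=1,\dots,j$ in this order, let $I_i$ act, unless one of $I_{i+1},\dots,I_j$ was also active at stage $s-1$. An interval $I$ acts as follows.
\begin{enumerate}[\hspace{0.5cm}(1)]
\item If this is its first action, define its \emph{target} $q(I)$ to be the largest integer multiple of $|I^\circ|$ that is at most $\beta$.
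\item As long as $\beta>q(I)$, remove from $X$ a usable element of a block $B_t$ with $t\geq n(I)$, choosing $t$ as small as possible.
\end{enumerate}
By \eqref{eq:nest}, every interval acts at the first stage at which it is active.

\subsection{Verification}
We measure the weight of a removed element $x$ by $\mu_s(x)$, where $s$ is the stage of its removal. This is at least $p(x)$.

\begin{lem}[Demand]\label{lem:demand}
The elements removed by $I$ have total weight at most $4|I^\circ|$.
\end{lem}
\begin{proof}
When $q(I)$ is defined, $\beta<q(I)+|I^\circ|$. From then on, while $I$ is active, the increases of $\beta$ add up to at most $2|I^\circ|$, by \eqref{eq:growth}. Immediately after any removal by $I$ we have $\beta>q(I)-2^{-n(I)^2}\geq q(I)-|I^\circ|$. Removals by other intervals only lower $\beta$. The bound follows.
\end{proof}

\begin{lem}[Supply]
Whenever step (2) calls for a usable element, there is one.
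\end{lem}
\begin{proof}
Consider the first failure, say for $I$ at stage $s$. Let $n$ be least such that, at this moment, $B_n\cup\dots\cup B_{s-1}$ contains no usable element. Then $n\leq n(I)<s$. All light elements of these blocks have been removed, so by \eqref{eq:supply} the weight removed from these blocks is at least $\eta(\theta_s-\theta_n)/2$.

We claim that all removals from these blocks were made by intervals of order at least $n$. This is trivial if $n=0$. Otherwise $B_{n-1}$ contains an element $y$ that is usable now, and $y$ has been usable throughout all stages from $n$ on. Removals from $B_n\cup\dots\cup B_{s-1}$ happen only after stage $n$. Since $y$ was available, an interval of order less than $n$ would have chosen from an earlier block. This proves the claim.

An interval of order at least $n$ that has acted by stage $s$ meets $[\theta_n,\theta_s]$. By Lemma \ref{lem:demand}, which holds up to the moment of failure, and by \eqref{eq:pack}, such intervals have removed weight at most $40\cdot2^{-k}(\theta_s-\theta_n)$. This is less than $\eta(\theta_s-\theta_n)/2$, a contradiction.
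\end{proof}

So every stage terminates, and the final set $X$ is $\Pi^0_1(A)$. It contains $0$, which is in no block. Let $\beta_s$ be the value of $\beta$ at the end of stage $s$. Since $\mu_s(x)\leq m(x)$, dominated convergence gives $\beta_s\to\Omega_U(X)$.

\begin{lem}[Correct guesses]
If $\Omega_U\in I^\circ$ and $n=n(I)$, then $|\Omega_U(X)-q(I)|\leq5\cdot2^{-n^2}$.
\end{lem}
\begin{proof}
As $\Omega_U$ is irrational, $I$ is active at all stages from some first stage $s_1$ on. Intervals that properly contain $I$ may act before $I$ at stage $s_1$, but they never act again. So once $q(I)$ is defined, all removals are made by $I$ or by intervals $J\subsetneq I$.

We have $\beta\geq q(I)-2^{-n^2}$ when $q(I)$ is defined, and also immediately after each removal by $I$. By Lemma \ref{lem:demand} and \eqref{eq:desc}, the intervals $J\subsetneq I$ remove weight at most $4\cdot2^{-n^2}$ altogether. Hence $\beta_s\geq q(I)-5\cdot2^{-n^2}$ for all $s\geq s_1$.

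For the upper bound, note that $\beta_s\leq q(I)$ at each stage $s$ at which $I$ acts, and that $s_1$ is such a stage. If $I$ does not act at a stage $s>s_1$, then $[\theta_{s-1},\theta_s]$ is contained in some $J\subsetneq I$. By \eqref{eq:desc}, the sum of $v_{s-1}$ over all these stages is at most $2^{-n^2}$. So \eqref{eq:growth} gives $\beta_s\leq q(I)+2\cdot2^{-n^2}$ for all $s\geq s_1$. Now let $s\to\infty$.
\end{proof}

There are infinitely many $I$ with $\Omega_U\in I^\circ$, and they have distinct orders. Each target $q(I)$ is an integer multiple of $2^{-n(I)-k}$. This completes the proof of Lemma \ref{lem:hold}.

\end{document}
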